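\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,enumerate}

\newcommand\zz{\mathbb Z}
\newcommand\cc{\mathbb C}
\newcommand\mc\mathcal
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\s}{\sigma}
\newcommand{\alg}{\mathsf{alg}}
\newcommand{\sep}{\mathsf{sep}}
\newcommand{\tame}{\mathsf{tr}}
\newcommand{\h}{\mathsf{h}}
\newcommand{\q}{\mathsf{q}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Spec}{\mathsf{Spec}}
\DeclareMathOperator{\Gal}{\mathsf{Gal}}
\DeclareMathOperator{\Aut}{\mathsf{Aut}}
\DeclareMathOperator{\Frac}{\mathsf{Frac}}
\DeclareMathOperator{\Tr}{\mathsf{Tr}}
\renewcommand{\setminus}{\smallsetminus}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
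\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{thm}

\title{Non-ruled components in the reduction of a tower of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}\noindent
Let $F/K$ be the function field of a tower of $n$ hyperbolic curves, the $i$th of genus $g_i$ with $r_i$ punctures, and let $v$ be a valuation on $K$ of any rank whose residue characteristic is $0$ or exceeds all $2g_i+1$ and $r_i$. We show that, with at most $(g_n+1)\prod_{i<n}(3g_i+r_i-2)$ exceptions, every extension of $v$ to $F$ has the henselisation of a ruled function field. This bounds the number of non-ruled residue fields of transcendence degree $n$, and it extends the bound $g+1$ of Becher and Grimm to any number of variables. For products of curves we obtain the optimal bound $\prod_i(g_i+1)$. In arbitrary residue characteristic and for every function field, we bound independently of $v$ the number of such residue fields that have no ruled purely inseparable extension.

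\medskip\noindent
\textit{Classification (MSC 2020):} 12J10, 12J20, 14E08, 14H10, 14H25
\end{abstract}

\maketitle

\section{Introduction}

By a \textit{function field in $n$ variables} we mean a finitely generated field extension $F/K$ of transcendence degree $n\geq 1$. It is \textit{ruled} if $F=E(z)$ for an intermediate field $E$ and an element $z$ transcendental over $E$.
Let $v$ be a non-trivial valuation on $K$, of arbitrary rank, with residue field $k$ of characteristic $p\geq 0$. We identify equivalent valuations, and we write $\kappa_w$ for the residue field of a valuation $w$. We set
\begin{eqnarray*}
\Omega_v(F) & = & \{w\mid w \mbox{ extends $v$ to $F$ and }\mathsf{trdeg}(\kappa_w/k)=n\}\,,\\
\Omega_v^\ast(F) & = & \{w\in\Omega_v(F)\mid \kappa_w/k\mbox{ is not ruled}\}\,.
\end{eqnarray*}

Suppose first that $n=1$. By J.~Ohm's Ruled Residue Theorem \cite{Ohm}, $\Omega_v^\ast(F)$ is empty when $F/K$ is ruled. K.J.~Becher and D.~Grimm \cite[Theorem 5.3]{BG} proved that
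$$|\Omega_v^\ast(F)|\leq g+1$$
if $v$ is discrete, $k$ is perfect, $K$ is algebraically closed in $F$ and $F/K$ has genus $g$. Their inequality was refined in \cite{GMF} for henselian discrete valuations with $p=0$. For general valuations, the residue fields of positive genus are controlled by \cite{GMP}. Conics, elliptic curves and hyperelliptic curves were treated in \cite{BeGu}, \cite{BGM} and \cite{GM}, under restrictions on $p$.
For $n\geq 2$ and $v$ discrete, a theorem of Abhyankar \cite{Abh} shows that $\Omega_v^\ast(F)$ is finite whenever $F$ has a regular proper model over the valuation ring. This argument depends on resolution of singularities, and it gives no bound in terms of $F/K$.

In this article we prove a genus bound in any number of variables and for valuations of any rank. Moreover, we count a larger set. We call an arbitrary extension $w$ of $v$ to $F$ \textit{locally ruled} if the henselisation $F^\h$ of $(F,w)$ is equal to $E(z)^\h$ for a field $K\subseteq E\subseteq F^\h$ and an element $z\in F^\h$ transcendental over $E$. We set
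$$\Omega_v^\h(F)=\{w\mid w\mbox{ extends $v$ to $F$ and is not locally ruled}\}\,.$$
Ohm's theorem gives $\Omega_v^\ast(F)\subseteq\Omega_v^\h(F)$. The inclusion can be strict already for $n=1$. For the curve $Y^2=t(X^3-X)$ over $\cc(\!(t)\!)$, the valuation above the Gauss valuation has a rational residue field, but it is not locally ruled, because adjoining $\sqrt t$ produces a residue field of genus one.

A \textit{tower of type $(g_i,r_i)_{1\leq i\leq n}$}, also known as a hyperbolic polycurve, is a sequence
$$U_n\to U_{n-1}\to\dots\to U_0=\Spec(K)$$
in which $U_i\to U_{i-1}$ is a smooth family of curves of genus $g_i$ with $r_i$ punctures and $2g_i-2+r_i>0$. In characteristic zero, every function field in which $K$ is algebraically closed is of the form $K(U_n)$. Our main result, Theorem~\ref{T:main}, states that for $F=K(U_n)$ we have
$$|\Omega_v^\ast(F)|\,\leq\,|\Omega_v^\h(F)|\,\leq\,(g_n+1)\prod_{i=1}^{n-1}(3g_i+r_i-2)\,,$$
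provided that $p=0$ or $p>\max\{2g_i+1,r_i\}$ for all $i$. For $n=1$ the right hand side is $g+1$. In general the bound has the correct order of magnitude: there are towers with arbitrarily large invariants which attain it up to a factor $3^n$ (Example~\ref{E:order}). For a product of curves of genera $g_1,\dots,g_n$ it can be replaced by
$$(g_1+1)\cdots(g_n+1)\,,$$
and this value is attained for all $n$ and all genera (Theorem~\ref{T:product} and Example~\ref{E:product}). The condition $p>2g_i+1$ is optimal for $\Omega_v^\h(F)$, since this set can be infinite for a curve of genus $g$ when $p=2g+1$ (Example~\ref{E:wild}).
\medskip

To obtain statements for every $p$, we call a function field \textit{quasi-ruled} if some finite purely inseparable extension of it is ruled, and we set
$$\Omega_v^\q(F)=\{w\in\Omega_v(F)\mid\kappa_w/k\mbox{ is not quasi-ruled}\}\,.$$
This subset of $\Omega_v^\ast(F)$ is equal to $\Omega_v^\ast(F)$ if $p=0$, and also if $n=1$ and $k$ is perfect. The bound for products holds for $\Omega_v^\q(F)$ without any hypothesis on $v$, and its case $n=1$ contains the bound of Becher and Grimm. Furthermore, for every function field $F/K$, the cardinality of $\Omega_v^\q(F)$ is bounded by a constant which does not depend on $v$ (Theorem~\ref{T:uniform}). This includes mixed and positive characteristic, where resolution of singularities is not available.

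Two questions are not settled here. We do not determine the exact maximum of $|\Omega_v^\ast(F)|$ over all towers of a given type when $n\geq 2$. For the excluded residue characteristics, we do not know whether $\Omega_v^\ast(F)$ itself is always finite when $n\geq 2$.
\medskip

As in \cite{BG}, we count orbits of vertices under a Galois action on a bipartite graph (Section~3). We take this graph from the stable reduction, which exists for every valuation (Section~4). The central step is in Section~5. If, at one stage of the tower, $w$ does not come from one of the counted vertices, then it lies in a disc or an annulus. We show that this disc or annulus persists, over a larger field of constants, through all later stages. This step uses S.~Mochizuki's extension theorem for families of curves \cite{Moc}, which generalises \cite{dJO} and which was applied to the semistable reduction of towers in \cite{Moc} and \cite{Sai}.

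The one-variable part of our argument is close to known results. Henselian rationality over algebraically closed and over tame fields is studied in \cite{Kuh} and \cite{Tem}; see also \cite{DL}. Its descent along tame extensions appears in \cite{KV}, and tame forms of discs and annuli are described in \cite{Duc} and \cite{FT}. We prove the versions that we need.

\section{Preliminaries}

We keep $K$, $v$, $k$ and $p$ as above, and all valuations extend $v$. The condition `prime to $p$' is void if $p=0$.
Given a valuation $w$ on a field $F$, we extend it to an algebraic closure $F_\alg$ and work inside $F_\alg$. For a subfield $E\supseteq K$ we denote by $\mc O_E$, $\kappa_E$, $E^\h$ and $E_\sep$ its valuation ring, residue field, henselisation and separable closure. As $v$ is non-trivial, $E_\sep$ has an algebraically closed residue field and a divisible value group.
For a normal subring $B$ of $\mc O_{F_\alg}$, we denote by $B^\h$ the henselisation of $B$ at the centre of $w$. It is a normal local subring of $\Frac(B)^\h$ dominated by $w$.

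\begin{lem}\label{L:Ohm}
Let $F/K$ be a function field and let $w$ be a locally ruled extension of $v$. Then $F^\h=E(z)^\h$ with $E/K$ finitely generated and $z$ transcendental over $E$, and $w\notin\Omega_v^\ast(F)$.
\end{lem}
\begin{proof}
Henselisation commutes with directed unions and $F/K$ is finitely generated. This gives the first claim. If $w\in\Omega_v(F)$, then $\kappa_w=\kappa_{E(z)}$ is transcendental over $\kappa_E$, hence ruled over $\kappa_E$ by \cite[Theorem 3.3]{Ohm}, and thus ruled over $k$.
\end{proof}

For a henselian field $E$, let $E_\tame$ denote its maximal tamely ramified extension.

\begin{lem}\label{L:trace}
Let $E$ be henselian and let $N/E$ be an extension with $N\cap E_\tame=E$. Then every $\mc O_{E_\tame}$-submodule $W$ of $NE_\tame$ which is stable under $\Gal(NE_\tame/N)$ is generated by elements of the form $\lambda z$ with $\lambda\in E_\tame$ and $z\in N$.
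\end{lem}
\begin{proof}
Let $f\in W$, and choose a finite Galois extension $E'/E$ in $E_\tame$ with $f\in NE'$. There is an $E$-basis $(e_i)$ of $E'$ whose dual basis $(e_i^\ast)$ for the trace form satisfies $w(e_ie_i^\ast)\geq 0$ for all $i$. Indeed, this property is transitive in towers, by taking product bases. For an unramified extension we take a basis of the valuation ring. For an extension of degree $q$ prime to $p$ generated by a $q$th root $\theta$, we take $e_i=\theta^i$ and $e_i^\ast=\theta^{-i}/q$ for $0\leq i<q$. The extension $E'/E$ is composed of steps of these two kinds. Now $f=\sum_i e_i\Tr(e_i^\ast f)$, where $\Tr$ is the trace of $NE'/N$, and
$$e_i\Tr(e_i^\ast f)=\sum_{\s\in\Gal(NE'/N)}e_i\s(e_i^\ast)\,\s(f)\in W\,,$$
because $w(\s(e_i^\ast))=w(e_i^\ast)$.
\end{proof}

Let $2g-2+r>0$. A \textit{curve of type $(g,r)$} over a scheme $T$ is a scheme $U=X\setminus D$, given together with a smooth projective curve $X/T$ with geometrically connected fibers of genus $g$ and a divisor $D\subseteq X$ which is finite \'etale of degree $r$ over $T$. This is the meaning of the families in the definition of a tower.

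Let $\ell\geq 3$ be a prime invertible on $T$. The pairs consisting of an ordering of $D$ and a basis of the $\ell$-torsion of the Jacobian of $X$ form a torsor $T(\ell)\to T$ under $\mathsf S_r\times\mathsf{GL}_{2g}(\mathbb F_\ell)$. Curves with such a pair have a fine moduli scheme $M^\circ$ over $\zz[1/\ell]$. The normalisation $M$ of the stack of stable $r$-pointed curves of genus $g$ in $M^\circ$ is a projective scheme over $\zz[1/\ell]$, and it carries a stable curve $\mc Y\to M$; see \cite{Knu}, \cite[\S 3]{Del} and \cite[2.24]{dJ}. A stable curve over a normal domain is determined, up to unique isomorphism, by its generic fiber.

We call a curve over an extension field $L$ of $K$ \textit{tame} if $p\neq 2$ and if, for some prime $\ell\geq 3$ different from $p$, the above torsor is split by a Galois extension of $L$ of degree prime to $p$. This property is preserved under extensions of $L$.

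\begin{lem}\label{L:tame}
If $p=0$ or $p>\max\{2g+1,r\}$, then every curve of type $(g,r)$ over $L$ is tame.
\end{lem}
\begin{proof}
We may assume that $p>0$, and then $p>3$. Let $\ell\geq 3$ be a prime which is a primitive root modulo $p$. Then $p$ divides neither $r!$ nor $\ell^i-1$ for $1\leq i\leq 2g$. Hence $\mathsf S_r\times\mathsf{GL}_{2g}(\mathbb F_\ell)$ has order prime to $p$.
\end{proof}

Let $A$ be a strictly henselian normal local domain. Suppose that $B$ is the henselisation of a smooth $A$-curve at a point of the closed fiber. We call $f\in B$ a \textit{coordinate} if $df$ generates $\Omega^1_{B/A}$. In this case $B$ is finite \'etale over the henselisation of $A[f]$ at the corresponding point. In particular the two rings are equal if their residue field extension is purely inseparable.

Now let $\mc C$ be a stable curve over $A$ with smooth generic fiber, $x$ a node of its closed fiber and $R$ the henselisation of $\mc O_{\mc C,x}$. By \cite[Tag 0CBY]{Sta}, $R$ is the henselisation at the origin of
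$$A[u,u']/(uu'-h)$$
for some nonzero $h\in\mfm_A$. We use the letters $u,u',h$ in this sense throughout. This description also shows that $\mc C$ is normal. The ideal $J=(u,u')$ is the first Fitting ideal of $\Omega^1_{R/A}$, and its formation commutes with base change. The \textit{branches} at $x$ are the two minimal primes of $R/\mfm_AR$.

\begin{lem}\label{L:node}
Let $\s$ be an automorphism of $R$ with $\s(A)=A$. Then $\s(h)\in A^\times h$. We have $\s(u)\in R^\times u$ if $\s$ fixes the branches, and $\s(u)\in R^\times u'$ otherwise.
\end{lem}
\begin{proof}
The first claim follows from $\s(J)=J$ and $J\cap A=hA$. Composing with the exchange of $u$ and $u'$ if necessary, we may assume that $\s$ fixes the branches. Then $\s(u')=\gamma u+\delta u'$ with $\gamma\in R$ and $\delta\in R^\times$. The ring $R/uR$ is a henselisation of $(A/hA)[u']$, so $\s(u')$ is not a zero divisor in it. As $\s(u)\s(u')=\s(h)\in uR$, we obtain that $\s(u)\in uR$. The same holds for $\s^{-1}$.
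\end{proof}

We need two results on log regular schemes in the sense of \cite{Kat}. They are \cite[Theorem A]{Moc} and the log purity theorem \cite[Theorem B]{Moc}, the latter combined with the description of Kummer \'etale coverings in \cite[4.7 and 7.6]{Ill}.

\begin{thm}\label{T:Moc}
Let $Z$ be a log regular scheme and $Z^\circ$ the open subscheme on which its log structure is trivial.
\begin{enumerate}[$(a)$]
\item Let $2g-2+r>0$. If a smooth $r$-pointed curve of genus $g$ over $Z^\circ$ extends to a stable curve over an open subscheme containing the generic points of $Z\setminus Z^\circ$, then it extends to a stable curve over $Z$.
\item If $Z$ is local and strictly henselian, then every \'etale Galois covering of $Z^\circ$ whose degree $m$ is invertible on $Z$ is split by adjoining $m$th roots of the sections of the log structure.
\end{enumerate}
\end{thm}

\section{Counting rigid vertices in a graph}

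Let $\mc B$ be a finite connected bipartite graph, possibly with multiple edges, and let $\beta(\mc B)$ be its first Betti number. Let a group $G$ act on $\mc B$, preserving the two classes of vertices. We call a vertex \textit{rigid} if its stabiliser fixes none of the edges at this vertex. For simple graphs the following statement is contained in \cite[Section 2]{GMF}, which extends \cite[Corollary 3.5]{BG}.

\begin{prop}\label{P:graph}
There are at most $\beta(\mc B)+1$ orbits of rigid vertices.
\end{prop}
\begin{proof}
Let $N$ be the number of these orbits. We may assume that $N\geq 2$. Let $x_0$ be one of them, of minimal cardinality $d$. The orbits of vertices and of edges form a connected graph, in which we choose a spanning tree. For an orbit of vertices $x\neq x_0$, let $e_x$ be the first edge of the path from $x$ to $x_0$ in this tree. The $e_x$ are distinct orbits of edges of $\mc B$. We have $|e_x|\geq|x|$, and $|e_x|\geq 2|x|$ if $x$ consists of rigid vertices. Therefore
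$$\beta(\mc B)-1\,\geq\,\sum_{x\neq x_0}(|e_x|-|x|)-d\,\geq\,(N-2)d\,\geq\,N-2\,.\qedhere$$
\end{proof}

Consider now a stable $r$-pointed curve of genus $g$ over an algebraically closed field. Let $\mc B$ be the graph whose vertices are its irreducible components and its nodes, and whose edges are the branches at the nodes. Given an action of $G$ on $\mc B$ as above, a node is rigid if and only if some element of $G$ exchanges its two branches. We call a vertex \textit{special} if it is a component or a rigid node. We call it \textit{exceptional} if it is rigid or a component of positive geometric genus. Exceptional vertices are special.

\begin{cor}\label{C:graph}
There are at most $3g+r-2$ orbits of special vertices and at most $g+1$ orbits of exceptional vertices.
\end{cor}
\begin{proof}
Let $c$, $e_1$ and $e_2$ be the numbers of orbits of components, of rigid nodes and of other nodes. The components through a rigid node lie in one orbit, so $c\leq e_2+1$ by connectedness. A stable curve has at most $3g+r-3$ nodes. Hence $c+e_1\leq e_1+e_2+1\leq 3g+r-2$. The second claim follows from Proposition~\ref{P:graph}, because the geometric genera of the components add up to $g-\beta(\mc B)$.
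\end{proof}

\section{Galois action on the stable reduction of a curve}

Let $L$ be a valued extension field of $K$ and let $U$ be a curve of type $(g,r)$ over $L$, with function field $F$. We fix an extension of the valuation to $L_\sep$. As $M$ is proper, $U$ has a stable model $\mc C$ over $\mc O_{L_\sep}$. The group $\mc G=\Gal(L_\sep/L^\h)$ acts on $\mc C$, and hence on the graph $\mc B$ of the closed fiber.

Each vertex of $\mc B$ defines a valuation on $FL_\sep$. For a component, its valuation ring is the local ring of the generic point. For a node $x$, it is the unique valuation centred at $x$ for which $u/u'$ is a unit with transcendental residue. It is induced by the Gauss valuation with respect to $u/\theta$, where $\theta\in L_\sep$ has half the value of $h$. If $h_1,h_2$ is any pair of generators of $J$, then the residue of $h_1/h_2$ is a M\"obius transform of that of $u/u'$. In particular the choice of $u$ and $u'$ is irrelevant.

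Let $w$ be an extension of the valuation from $L$ to $F$. The extensions of $w$ to $FL_\sep$ which induce the fixed valuation on $L_\sep$ form one $\mc G$-orbit. We call $w$ \textit{special for $U$}, respectively \textit{exceptional for $U$}, if they are the valuations of special, respectively exceptional, vertices. Corollary~\ref{C:graph} gives the following.

\begin{prop}\label{P:count}
A valuation on $L$ has at most $3g+r-2$ special extensions and at most $g+1$ exceptional extensions to $F$.
\end{prop}

\begin{lem}\label{L:base}
Let $\wt L/L$ be a field extension. If a valuation on $\wt L(U)$ is exceptional for $U\times_L\wt L$, then its restriction to $F$ is exceptional for $U$.
\end{lem}
\begin{proof}
The stable model, its graph and the valuations of the vertices are compatible with the base change from $L_\sep$ to $\wt L_\sep$. The absolute Galois group of $\wt L^\h$ acts on $\mc B$ through a subgroup of $\mc G$. A vertex which is rigid for a subgroup of $\mc G$ is rigid for $\mc G$.
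\end{proof}

The next statement holds for every $p$.

\begin{prop}\label{P:quasi}
If $w$ is not exceptional for $U$ and $\kappa_w/\kappa_L$ is transcendental, then $\kappa_w/\kappa_L$ is quasi-ruled.
\end{prop}
\begin{proof}
We extend $\mc C$ to $V=\mc O_{L_\alg}$. Let $\kappa$ and $\kappa'$ be the residue fields of $L_\alg$ and $FL_\alg$, and let $D$ be the decomposition group of $w$ in $\Aut(FL_\alg/F)$. We claim that there exists $s\in\kappa'$ with
\begin{equation}\label{E:affine}
\kappa'=\kappa(s)\quad\mbox{and}\quad\s(s)\in\kappa+\kappa s\,\mbox{ for all }\s\in D\,.
\end{equation}
Let $x$ be the centre of $w$ on $\mc C$. If $x$ is the generic point of a component, then this component is rational and $D$ fixes a branch on it. We take for $s$ a generator of its function field with its pole at this branch.

Otherwise $x$ is a closed point, and $D$ acts on $R=\mc O_{\mc C,x}^\h$. We use that a valuation on $L_\alg(a)$ whose residue field is transcendental over $\kappa$ is the Gauss valuation with respect to $(a-\alpha)/\rho$ for some $\alpha,\rho\in L_\alg$.

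Suppose that $x$ is smooth. Then $R=V[a]^\h$ with $w(a)>0$, and $(FL_\alg)^\h=L_\alg(a)^\h$. Replacing $a$ by $a-\alpha$, we may assume that $\alpha=0$. The residue $s$ of $a/\rho$ generates $\kappa'/\kappa$. As $\s(a)\in R=V+aR$ and $R$ has residue field $\kappa$, we obtain \eqref{E:affine}.

Suppose that $x$ is a node. Then $(FL_\alg)^\h=L_\alg(u)^\h$, and we choose $\alpha$ and $\rho$ for $u$. If $w(\alpha)\geq w(\rho)$, then the residue $s$ of $u/\rho$ generates $\kappa'/\kappa$. No element of $D$ exchanges the branches in this case. Otherwise Lemma~\ref{L:node} would give $w(u)=w(u')$, and $w$ would be the valuation of a rigid node. Hence $\s(s)\in\kappa s$, by Lemma~\ref{L:node}.
If $w(\alpha)<w(\rho)$, then $a=u/\alpha-1$ has positive value. The ring $V[a]^\h$ contains $u$ and $u'$, so it contains $R$. By Lemma~\ref{L:node} we have $\s(1+a)\in R^\times(1+a)^{\pm1}$ for all $\s\in D$. Thus $V[a]^\h$ is stable under $D$, and we conclude as in the smooth case. This proves \eqref{E:affine}.

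The kernel $D_0$ of the action of $D$ on $\kappa$ acts on $\kappa[s]$ through a finite group, whose ring of invariants is $\kappa[s_0]$, where $s_0$ is the norm of $s$. The group $D/D_0=\Gal(\kappa/\kappa^D)$ stabilises $\kappa+\kappa s_0$. By Hilbert's Theorem 90, this space contains an invariant element $s_1\notin\kappa$, and then $\kappa'^D=\kappa^D(s_1)$. The field $\kappa'^D$ is purely inseparable over $\kappa_w$. As $\kappa_w/\kappa_L$ is finitely generated, we have $\kappa_w\subseteq\kappa_1(s_1)$ for a finite extension $\kappa_1/\kappa_L$ in $\kappa^D$. Hence $\kappa_w/\kappa_L$ is quasi-ruled.
\end{proof}

\section{Discs and annuli}

Let $E\supseteq K$ be a subfield of the valued field $F_\alg$, let $z\in F_\alg$ be transcendental over $E$, and set $V=\mc O_{E_\sep}$. A \textit{chart over $(E,z)$} is a ring $A$ of one of the following two kinds, where $\lambda\in E_\sep^\times$ and $\mu,c\in E_\sep$.
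\begin{enumerate}[$(i)$]
\item A \textit{disc} is a ring $A=V[a]^\h$, where $a=\lambda z+\mu$ and $w(a)>0$. We set $A^\circ=A\otimes_VE_\sep$.
\item An \textit{annulus} is a ring $A=\bigcup_m V[a^{1/m},(c/a)^{1/m}]^\h$, where $a=\lambda z$ and $0<w(a)<w(c)$, and where $m$ runs over the positive integers prime to $p$. We allow $c=0$. We set $A^\circ=A[1/a]\otimes_VE_\sep$.
\end{enumerate}
A chart is a strictly henselian normal local domain with algebraically closed residue field. It is stable under $\Aut(F_\alg/E(z)^\h)$, since these automorphisms preserve $z$, $E_\sep$ and $w$.

\begin{prop}\label{P:purity}
Let $A$ be a chart and let $\ell\neq p$.
\begin{enumerate}[$(a)$]
\item Every morphism $\Spec(A^\circ)\to M^\circ$ extends to a morphism $\Spec(A)\to M$.
\item Every torsor over $\Spec(A^\circ)$ under a finite group of order prime to $p$ is trivial.
\end{enumerate}
\end{prop}
\begin{proof}
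Let $\Lambda$ be a finite subset of $V\setminus\{0\}$ and $V_0$ the subring which it generates. By \cite[Theorems 4.1 and 8.2]{dJ}, $\Spec(V_0)$ has a generically \'etale regular alteration on which the zeros of the elements of $\Lambda$ lie in a strict normal crossings divisor. We embed its function field into $E_\sep$ and localise at the centre of $w$. We obtain a regular local ring $S$ dominated by $V$, and a part $t_1,\dots,t_q$ of a regular system of parameters, such that each element of $\Lambda$ is a unit of $S$ times a monomial in $t_1,\dots,t_q$. These rings with their monomials form a directed system with union $V$.

For a disc, we give $\Spec(S[a])$ the log structure generated by $t_1,\dots,t_q$. For an annulus, we fix $m$ and take $S$ so large that $c^{1/m}$ is zero or a unit times a monomial. We then give $\Spec(S[a^{1/m},(c/a)^{1/m}])$ the log structure generated by $t_1,\dots,t_q$, by $a^{1/m}$ and, if $c\neq 0$, by $(c/a)^{1/m}$. These log schemes are log smooth over $S$, hence log regular by \cite[Theorem 8.2]{Kat}. Let $Z$ run over their strict henselisations at the centre of $w$. Then $\Spec(A)=\varprojlim Z$ and $\Spec(A^\circ)=\varprojlim Z^\circ$.

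A morphism as in $(a)$ is therefore defined on some $Z^\circ$. As $Z$ is normal and $M$ is proper over $\zz[1/\ell]$, it extends to $M$ at the points of codimension one. By Theorem~\ref{T:Moc}$(a)$, the corresponding curve extends to a stable curve over $Z$. As $Z$ is normal, its classifying morphism lifts to $M$.

A torsor as in $(b)$ is also defined on some $Z^\circ$. The sections of the log structure have roots in $A$ of every order prime to $p$. Hence $(b)$ follows from Theorem~\ref{T:Moc}$(b)$.
\end{proof}

Let $T$ be an integral $K$-scheme with function field $L\subseteq F_\alg$. We say that \textit{$w$ has a chart in $T$} if there are $E$ and $z$ as above with $L^\h=E(z)^\h$, and a chart $A$ over $(E,z)$, such that $\Spec(F_\alg)\to T$ factors through $\Spec(A^\circ)$.

\begin{prop}\label{P:create}
Let $U$ be a tame curve over $L$ with function field $F$, and let $w$ be a valuation on $F$.
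\begin{enumerate}[$(a)$]
\item If $w$ is not special for $U$, then $w$ has a chart in $U$.
\item If $w$ is not exceptional for $U$, then $F^\h=E(z)^\h$ for an algebraic extension $E/L$ and an element $z$.
\end{enumerate}
\end{prop}
\begin{proof}
Assume that $w$ is not exceptional. Set $N=F^\h$, $E=N\cap L_\sep$, $V'=\mc O_{E_\tame}$ and $G=\Gal(NE_\tame/N)=\Gal(E_\tame/E)$. As $U$ is tame, it has a stable model $\mc C'$ over $V'$. The residue field $k'$ of $V'$ is separably closed, so the closed fiber of $\mc C'$ has the graph $\mc B$. The group $G$ acts on $\mc C'$, fixes the centre $x$ of $w$, and stabilises $R=\mc O_{\mc C',x}^\h\subseteq NE_\tame$.

In each case below we find $z\in N$ with $R\subseteq E_\tame(z)^\h$. This implies that $NE_\tame=E(z)^\h E_\tame$. As $N$ and $E_\tame$ are linearly disjoint over $E$, it follows that $N=E(z)^\h$.

\textit{Case 1: $x$ is a smooth closed point which is not marked.} By Lemma~\ref{L:trace} applied to $W=R$, there is a coordinate $f=\lambda z\in R$ with $\lambda\in E_\tame$ and $z\in N$. The residue field of $R$ is purely inseparable over $k'$, so $R=V'[f]^\h$. Choose $\mu\in E_\sep$ such that $a=f+\mu$ has positive value. The disc $A$ defined by $a$ contains $R$, and $\Spec(A^\circ)$ maps to $U$.

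\textit{Case 2: $x$ is a marked point, or a node whose branches are fixed by $G$.} For a marked point, let $u\in R$ define the marked section and set $h=0$. In both situations $uR$ is stable under $G$, for a node by Lemma~\ref{L:node}. By Lemma~\ref{L:trace}, and as $R$ is local, $uR$ has a generator $a=\lambda z$ with $\lambda\in E_\tame$ and $z\in N$. The map $V'[a,h/a]\to R$ induces an isomorphism of the completed local rings of the closed fibers. By the fiberwise criterion for \'etaleness, $R=V'[a,h/a]^\h$. The annulus $A$ defined by $a$ and $c=h$ contains $R$, and $\Spec(A^\circ)$ maps to $U$.

\textit{Case 3: $x$ is a node whose branches are exchanged by $G$.} Then $x$ is rigid and $w(u)=w(u')$. As $p\neq 2$, we have $h=\theta^2$ with $\theta\in V'$. The element $s=u/\theta$ satisfies $s^2=u/u'$. Since $w$ is not exceptional, the residue of $s$ is algebraic over $k'$. The ring $R'=V'[s]^\h$ contains $u=\theta s$ and $u'=\theta/s$, so it contains $R$. By Lemma~\ref{L:node} we have $\s(s)\in R^\times s^{\pm1}$ for all $\s\in G$, so $R'$ is stable under $G$. We argue as in Case~1, with $R'$ in place of $R$.

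If $w$ is not special, then $x$ is closed, so $(a)$ is proved.

\textit{Case 4: $x$ is the generic point of a component.} This component is rational and $G$ fixes a branch on it. Hence the residue field of $R$ is $k'(s)$, where $s$ has its pole at this branch, and $k'+k's$ is stable under $G$. We apply Lemma~\ref{L:trace} to the preimage of $k'+k's$ in $R$. We obtain an element $f=\lambda z\in R$ whose residue generates $k'(s)/k'$. Then $f$ is a coordinate and $R=V'[f]^\h$.
\end{proof}

We now show that a chart on the base of a family survives when the valuation is special on the fiber.

\begin{prop}\label{P:lift}
Let $T$ be a smooth integral $K$-variety with function field $L$. Let $U$ be a curve of type $(g,r)$ over $T$ with tame generic fiber $U_L$, and let $w$ be a valuation on $F=K(U)$ which is special for $U_L$. If $w$ has a chart in $T$, then $w$ has a chart in $U$.
\end{prop}
\begin{proof}
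Let $L^\h=E(z)^\h$ and let $A$ be a chart over $(E,z)$ such that $\Spec(A^\circ)$ maps to $T$. Then $L\subseteq\Frac(A)\subseteq L_\sep$. Set $N=F^\h$ and $H=\Aut(F_\alg/N)$. The group $H$ stabilises $A$.

We first extend the curve over $A$. Choose $\ell$ such that the splitting field $L'$ of the torsor $T(\ell)$ has degree prime to $p$ over $L$, and fix a point of $T(\ell)$ over $L'$. By Proposition~\ref{P:purity}, the morphism $\Spec(F_\alg)\to T(\ell)$ factors through $\Spec(A^\circ)$, and the resulting morphism to $M^\circ$ extends to $\Spec(A)\to M$. Let $\mc C$ be the pullback of $\mc Y$ to $A$. Its base change to $\mc O_{L_\sep}$ is the stable model of $U_L$. As $w$ is special, its centre $x$ on $\mc C$ is a generic point or a node of the closed fiber. By the uniqueness of stable models, $H$ acts on $\mc C$, so it stabilises $R=\mc O_{\mc C,x}^\h$.

If $x$ is a generic point, we set $B=R$. Suppose that $x$ is a node. Since $\mc C$ is smooth over $A^\circ$, the element $h$ is invertible in $A^\circ$. By Proposition~\ref{P:purity}$(b)$, and as $A$ is normal, $h=\theta^2$ with $\theta\in A$. The unit $s=u/\theta$ has transcendental residue over $\kappa_L$, because $s^2=u/u'$. We set $B=A[s]^\h$. As in Case~3 above, $B$ contains $R$ and is stable under $H$.

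In both cases $B$ is the henselisation of a smooth $A$-curve at a generic point of its closed fiber. Furthermore $F\subseteq\Frac(B)$, and $\Spec(B\otimes_AA^\circ)$ maps to $U$, since $x$ is not marked. Let $\kappa_A$ and $\kappa_B$ be the residue fields of $A$ and $B$. An element of $B$ is a coordinate if and only if its residue has nonzero differential in $\Omega^1_{\kappa_B/\kappa_A}$.

We claim that $B$ has a coordinate $t$ which lies in $N$. Set $B'=B\cap NL'$, and let $y$ be the image of $x$ in $\mc Y$. The image of $\mc O_{\mc Y,y}$ in $B$ lies in $FL'$, and hence in $B'$. If $x$ is a generic point, then the residues of the elements of this image generate $\kappa_B/\kappa_A$, so one of these elements is a coordinate. If $x$ is a node, then the image contains generators $h_1,h_2$ of the Fitting ideal $J$. The quotient $h_1/h_2$ lies in $B'$, and its residue is a M\"obius transform over $\kappa_A$ of the residue of $s^2$. As $p\neq 2$, it is a coordinate. So $B'$ contains a coordinate in both cases.

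The group $G=\Gal(NL'/N)$ has order prime to $p$. It acts on the local ring $B'$ and on its residue field $\kappa'\subseteq\kappa_B$. The differential does not vanish on $\kappa'$, and $\kappa'/\kappa'^G$ is separable algebraic. Hence it does not vanish on $\kappa'^G$. By averaging over $G$, every element of $\kappa'^G$ is the residue of an element of $B'^G=B\cap N$. This proves the claim.

We now adjoin $t$ to the constants. Set $\wt E=E(t)\subseteq N$. As $t$ is transcendental over $\Frac(A)$, the element $z$ is transcendental over $\wt E$. Let $\wt A$ be the chart over $(\wt E,z)$ defined by the same $a$, and the same $c$, as $A$. It contains $A[t]^\h$. As $B$ is finite \'etale over $A[t]^\h$ and $\wt A$ is strictly henselian, we have $B\subseteq\wt A$. Hence $\Spec(\wt A^\circ)$ maps to $U$, and $F\subseteq\Frac(\wt A)$.

It remains to describe $N$. Since $F/K$ is finitely generated, we have
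$$\wt E(z)^\h\,\subseteq\, N\,\subseteq\, P\cdot\wt E(z)^\h\qquad\mbox{for }P=\wt E_\sep(z^{1/m})$$
with some $m$ prime to $p$, where $m=1$ if $A$ is a disc. The extension $P/\wt E(z)$ is Galois. Therefore $N=N_0\cdot\wt E(z)^\h=N_0^\h$ for $N_0=N\cap P$. By Kummer theory, $N_0\wt E_\sep=\wt E_\sep(z^{1/e})$ for a divisor $e$ of $m$. Set $E_1=N_0\cap\wt E_\sep$. The group $\Gal(N_0\wt E_\sep/N_0)=\Gal(\wt E_\sep/E_1)$ multiplies $z^{1/e}$ by roots of unity. By Hilbert's Theorem 90 it fixes some $z_1\in\wt E_\sep^\times z^{1/e}$, and then $N_0=E_1(z_1)$. Thus $F^\h=E_1(z_1)^\h$. Finally, $\wt A$ is also a chart over $(E_1,z_1)$, defined by $a^{1/e}$ and, for an annulus, by $c^{1/e}$.
\end{proof}

\section{The bound}

\begin{thm}\label{T:main}
Let $U_n\to\dots\to U_0=\Spec(K)$ be a tower of type $(g_i,r_i)_{1\leq i\leq n}$, let $F=K(U_n)$, and let $v$ be a non-trivial valuation on $K$ of residue characteristic $p$. Assume that $p=0$ or $p>\max\{2g_i+1,r_i\}$ for all $i$, or more generally that the generic fiber of each $U_i\to U_{i-1}$ is tame. Then
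$$|\Omega_v^\ast(F)|\,\leq\,|\Omega_v^\h(F)|\,\leq\,(g_n+1)\prod_{i=1}^{n-1}(3g_i+r_i-2)\,.$$
\end{thm}
\begin{proof}
The first inequality is Lemma~\ref{L:Ohm}. Let $F_i=K(U_i)$ and let $C_i$ be the generic fiber of $U_i\to U_{i-1}$. It is a tame curve over $F_{i-1}$, by hypothesis or by Lemma~\ref{L:tame}.

Let $w\in\Omega_v^\h(F)$. By Proposition~\ref{P:create}$(b)$, $w$ is exceptional for $C_n$. Suppose that $w|_{F_j}$ is not special for $C_j$ for some $j$, and take $j$ maximal. By Proposition~\ref{P:create}$(a)$, $w$ has a chart in $C_j$, and hence in $U_j$. Applying Proposition~\ref{P:lift} successively, we obtain charts in $U_{j+1},\dots,U_n$. Then $w$ is locally ruled, which is a contradiction.

Hence $w|_{F_i}$ is special for $C_i$ for every $i$. By Proposition~\ref{P:count}, once $w|_{F_{i-1}}$ is given, there are at most $3g_i+r_i-2$ possibilities for $w|_{F_i}$ if $i<n$, and at most $g_n+1$ if $i=n$.
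\end{proof}

\begin{rem}
Let $K$ have characteristic zero. Then every geometrically integral $K$-variety of dimension $n$ has a dense open subvariety $U_n$ which is the top of a tower; this goes back to M.~Artin. Indeed, let $L\supseteq K$ be a subfield of transcendence degree $n-1$ which is algebraically closed in the function field. After shrinking, the variety is a curve of some type over a model of $L$, and we apply induction to this model. So in this case Theorem~\ref{T:main} applies to every geometrically integral variety, with finitely many residue characteristics excluded. Each factor in the bound is at most $2(2g_i-2+r_i)$. Hence
$$|\Omega_v^\h(F)|\leq 2^n\,|\chi(U_n)|\,,$$
where $\chi$ denotes the geometric Euler characteristic.
\end{rem}

For products of curves, each factor can play the role of the last stage.

\begin{thm}\label{T:product}
Let $X_1,\dots,X_n$ be smooth projective geometrically connected curves over $K$ of genera $g_1,\dots,g_n$, and let $F=K(X_1\times\dots\times X_n)$. For every non-trivial valuation $v$ on $K$ we have
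$$|\Omega_v^\q(F)|\leq(g_1+1)\cdots(g_n+1)\,.$$
If each $X_i$ contains an open subscheme which is a tame curve, in particular if $p=0$, then the same bound holds for $|\Omega_v^\h(F)|$ and $|\Omega_v^\ast(F)|$.
\end{thm}
\begin{proof}
Removing some closed points with separable residue fields from $X_i$, we obtain a curve $C_i$ of some type $(g_i,r_i)$. For the second claim we choose it tame. Let $F_i=K(X_1\times\dots\times X_i)$, and let $L_i$ be the function field of $\prod_{j\neq i}X_j$. Let $w\in\Omega_v^\q(F)$, respectively $w\in\Omega_v^\h(F)$. By Proposition~\ref{P:quasi}, respectively Proposition~\ref{P:create}$(b)$, $w$ is exceptional for $C_i\times_KL_i$ for every $i$. By Lemma~\ref{L:base}, $w|_{F_i}$ is exceptional for $C_i\times_KF_{i-1}$. We conclude by Proposition~\ref{P:count}.
\end{proof}

\begin{ex}\label{E:product}
The bound in Theorem~\ref{T:product} is attained for all $g_1,\dots,g_n\geq 0$. Let $k=\cc(a_1,b_1,\dots,a_n,b_n)$ be a rational function field in $2n$ variables, let $v$ be the $t$-adic valuation on $K=k(\!(t)\!)$, and let $X_i$ be the curve of genus $g_i$ given by
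$$y_i^2=a_i\prod_{j=0}^{g_i}(x_i^2-b_it^{2j})\,.$$
Choose integers $0\leq j_i\leq g_i$, and extend the Gauss valuation with respect to the elements $s_i=x_i/t^{j_i}$ to $F$. The residue field is the function field of the product $Q$ of the conics $y^2=a_i(-b_i)^{j_i}(s_i^2-b_i)$ over $k$. These conics correspond to the quaternion algebras $(a_i,b_i)$, whose Brauer classes are independent. By \cite[Theorem 2.1]{KM}, $Q$ has canonical dimension $n$. This means that $Q$ has no point over a subfield of $k(Q)$ of transcendence degree less than $n$ over $k$. If we had $k(Q)=E(z)$, then $Q$ would have a point over $E$. Hence $k(Q)/k$ is not ruled, and $|\Omega_v^\ast(F)|=\prod_i(g_i+1)$.
\end{ex}

\begin{ex}\label{E:order}
Let $v$ be the $t$-adic valuation on $K=\cc(\!(t)\!)$. Fix $h_1,\dots,h_n\geq 2$ and $I\subseteq\{1,\dots,n-1\}$, and set $f_i=x_i\prod_{j=1}^{h_i}(x_i^2-t^{4j})$. For $i\in I$ let $C_i$ be the affine line without the zeros of $f_i$, which has type $(0,2h_i+2)$. For the other $i<n$ let $C_i$ be the smooth projective curve $y_i^2=f_i$, which has type $(h_i,0)$. Set $U_j=C_1\times\dots\times C_j$ for $j<n$, and let $U_n\to U_{n-1}$ be the family of type $(h_n,0)$ given by
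$$y^2=f_n\prod_{i\in I}f_i\,.$$
The bound in Theorem~\ref{T:main} is less than $3^nh_1\cdots h_n$.

Choose integers $1\leq j_i\leq h_i$, and extend the Gauss valuation with respect to the elements $s_i=x_i/t^{2j_i}$ to $F$. Up to a square, $f_i$ is a unit with residue $s_i^3-s_i$. Hence the residue field is the function field of $\mc E^n/\Delta$, where $\mc E$ is the elliptic curve $y^2=s^3-s$ over $\cc$ and $\Delta$ is the group of even sign changes on the factors indexed by $I\cup\{n\}$. The holomorphic $n$-forms on $\mc E^n$ are invariant under $\Delta$, so they descend to any smooth projective model of the quotient. Hence the residue field is not ruled, and $|\Omega_v^\ast(F)|\geq h_1\cdots h_n$.
\end{ex}

\begin{ex}\label{E:wild}
Let $k$ be algebraically closed of characteristic $p\geq 5$, let $v$ be the $t$-adic valuation on $K=k(\!(t)\!)$, and let $F$ be the function field of the smooth curve
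$$y^2=x^p-tx-t\,.$$
Its genus $g$ satisfies $p=2g+1$. We show that $\Omega_v^\h(F)$ is infinite.

Let $\lambda$ be an irrational number such that $\delta=2\lambda-p$ lies between $0$ and $1$, and set $\Gamma=\zz+\zz\lambda$. Let $(\mc H,w)$ be the field of Hahn series over $k$ with value group $\Gamma$, and let $x$ and $y$ be the monomials of values $1$ and $\lambda$. Setting $t=(x^p-y^2)/(1+x)$ embeds $F$ into $\mc H$, with $w(K^\times)=p\zz$ and $w(F^\times)=\Gamma$. Different $\lambda$ give different extensions of $v$.

An element $c\in K$ of value $pj$ has the form $\alpha x^{pj}(1-jy^2x^{-p}+\varepsilon)$ with $\alpha\in k^\times$ and $w(\varepsilon)>\delta$. As $\delta\notin p\Gamma$, we obtain for $p\nmid j$ and every $f\in\mc H$ that
\begin{equation}\label{E:approx}
w(f^p-c)\leq pj+\delta\quad\mbox{and}\quad w(f^p-c)\in p\Gamma\cup\{pj+\delta\}\,.
\end{equation}

Suppose that $F^\h=E(z)^\h$. By Lemma~\ref{L:Ohm} we may assume that $E/K$ is finite. Then $w(E^\times)\subseteq\zz$, so either $E=K$ or $E/K$ is totally ramified of degree $p$. In the second case the Eisenstein equation of a uniformiser $f$ of $E$ gives $w(f^p-c)\geq p+1$ for some $c\in K$ of value $p$, contrary to \eqref{E:approx}. So $E=K$, and $K(z)$ has value group $\Gamma$.

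As $K$ is complete, for every $f\in\mc H\setminus K$ there exists $c\in K$ with $w(f-c)\notin p\zz$. We may thus assume that $w(z)\notin p\zz$. If $w(z)\notin\zz$, then $\Gamma=p\zz+\zz w(z)$, which is impossible because $\Gamma/p\zz$ is not cyclic. Hence $j=w(z)$ is an integer prime to $p$. Choose $c\in K$ with $\gamma=w(z^p-c)\notin p\zz$. Then $w(c)=pj$, and \eqref{E:approx} shows that $\gamma\in\zz+m\lambda$ for an integer $m$ with $|m|\geq 2$. The elements $z^i(z^p-c)^l$ with $0\leq i<p$ and $l\geq 0$ form a basis of $K[z]$, and their values are distinct modulo $p\zz$. So the value group of $K(z)$ is $\zz+\zz m\lambda\neq\Gamma$. This contradiction shows that $w$ is not locally ruled.
\end{ex}

\section{Arbitrary residue characteristic}

In this section the valuation $v$ varies, and no assumption is made on characteristics or on separability. We first locate the exceptional valuations of a curve by finitely many functions.

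\begin{lem}\label{L:locate}
Let $F/L$ be a function field in one variable. There is a finite set $S\subseteq F$ with the following property. If $w$ is a valuation on $F$, non-trivial on $L$, such that $\kappa_w/\kappa_L$ is transcendental and not quasi-ruled, then some element of $S$ is a unit for $w$ whose residue is transcendental over $\kappa_L$.
\end{lem}
\begin{proof}
It suffices to find such a set in a finite extension $F'$ of $F$, for extensions of the valuations $w$ to $F'$. Indeed, let $f\in F'$ be a unit with transcendental residue. Dividing its minimal polynomial over $F$ by a coefficient of least value and passing to residues, we see that a quotient of two of the coefficients has transcendental residue.

We may therefore replace $L$ by its algebraic closure in $F$, and then $L$ and $F$ by $L_1$ and $FL_1$ for a finite purely inseparable extension $L_1/L$. The second step replaces $\kappa_w$ by a finite purely inseparable extension, which is again not quasi-ruled. By \cite[Lemma 2.5]{BG}, we may thus assume that $F$ is the function field of a curve $U$ of some type $(g,r)$ over $L$.

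Let $L'/L$ be a finite Galois extension which splits the torsors of $U$ for the primes $\ell\in\{3,5\}$ that are invertible in $L$. For each of these primes we obtain a point $\Spec(FL')\to\mc Y$. Cover $\mc Y$ by finitely many affine open subschemes. For each of them that contains this point, choose finitely many generators of its coordinate ring and of the first Fitting ideal of $\Omega^1_{\mc Y/M}$. Let $S'$ consist of the nonzero images of these generators in $FL'$ and of their quotients.

Let $w$ be as in the statement, and choose $\ell\in\{3,5\}$ different from its residue characteristic. The stable model of $U$ over $\mc O_{L_\sep}$ is the pullback of $\mc Y$. By Proposition~\ref{P:quasi}, $w$ extends to the valuation of a vertex. Its centre on $\mc Y$ lies in one of the chosen affine subschemes. If the vertex is a component, then one of the generators of the coordinate ring has transcendental residue. If it is a node, then two of the generators of the Fitting ideal generate $J$, and their quotient has transcendental residue. Hence $S'$ has the required property.
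\end{proof}

\begin{thm}\label{T:uniform}
Let $F/K$ be a function field in $n$ variables. There is a finite set $\mc T$ of transcendence bases of $F/K$ such that, for every non-trivial valuation $v$ on $K$, every $w\in\Omega_v^\q(F)$ extends the Gauss extension of $v$ with respect to some $(f_1,\dots,f_n)\in\mc T$. In particular
$$|\Omega_v^\q(F)|\,\leq\sum_{(f_1,\dots,f_n)\in\mc T}[F:K(f_1,\dots,f_n)]\,,$$
and this bound does not depend on $v$.
\end{thm}
\begin{proof}
For $0\leq m\leq n$ we construct a finite set $\mc T_m$ of $m$-tuples in $F$, each algebraically independent over $K$, with the following property. For every $v$ and every $w\in\Omega_v^\q(F)$, some tuple in $\mc T_m$ consists of units whose residues are algebraically independent over $k$. We let $\mc T_0$ consist of the empty tuple.

Let $m<n$. For each $\mathbf f=(f_1,\dots,f_m)\in\mc T_m$ we choose a field $K(\mathbf f)\subseteq L_{\mathbf f}\subseteq F$ of transcendence degree $n-1$ over $K$, and a set $S_{\mathbf f}$ for $F/L_{\mathbf f}$ as in Lemma~\ref{L:locate}. Let $\mc T_{m+1}$ consist of those tuples $(\mathbf f,f)$ with $\mathbf f\in\mc T_m$ and $f\in S_{\mathbf f}$ which are algebraically independent over $K$.

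Let $w\in\Omega_v^\q(F)$, take $\mathbf f\in\mc T_m$ with algebraically independent residues, and write $L=L_{\mathbf f}$. As $\mathsf{trdeg}(\kappa_L/k)\leq n-1$, the extension $\kappa_w/\kappa_L$ is transcendental. It is not quasi-ruled, because $\kappa_w/k$ is not. Hence some $f\in S_{\mathbf f}$ is a unit whose residue is transcendental over $\kappa_L$. Since $\kappa_L$ contains the residues of $f_1,\dots,f_m$, the tuple $(\mathbf f,f)$ has algebraically independent residues, and it belongs to $\mc T_{m+1}$.

We set $\mc T=\mc T_n$. If $f_1,\dots,f_n$ have algebraically independent residues, then $w$ restricts to the Gauss extension on $K(f_1,\dots,f_n)$, and this valuation has at most $[F:K(f_1,\dots,f_n)]$ extensions to $F$.
\end{proof}

\end{document}
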